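\documentclass[aps,article]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}\,}

\begin{document}
\title{{\bf The minimal order of electron correlations that determines the state of nonclassical microwaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electrons in Aharonov-Bohm devices are known to respond differently to different quantum states of microwaves. We find how many electrons must be correlated for this response to determine the state. The minimal order is the maximum of $\lceil 2|S|/r(S)\rceil$ over all sets $S$ of modes, where $r(S)$ is the number of rationally independent frequencies in $S$. At this order, suitably placed devices distinguish every state with a sufficiently decaying photon distribution from all other density matrices. At lower orders, no finite set of devices can even decide whether the modes are entangled. For two modes one device is enough, and the order is two for an irrational frequency ratio and four for a rational one. For an irrational ratio and weak coupling, the one-photon Bell state is identified by the average intensity alone.
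\end{abstract}

\maketitle

\section{Introduction}

The phase of an electron interferometer records the enclosed magnetic flux [1]. When the flux belongs to a quantized microwave field, this phase is an operator and the fringes depend on the quantum state of the field [2].

Chong, Tsomokos and Vourdas [3] calculated the average intensity and the autocorrelation of the electrons for coherent, squeezed and thermal microwaves, and found different results in each case. For two classical modes they found that rational and irrational frequency ratios behave differently. They also compared one entangled state with one separable state. The intensities were different, but the time-averaged autocorrelations were equal. Further examples and pairs of distant devices were studied in [4].

Electrons have since been developed as probes of quantum radiation in tunnel junctions [5], in single-electron interferometers [6] and in electron microscopes, where energy spectra give photon statistics and, with a reference field, the state of a mode [7]. The characteristic function of an oscillator, or of a network of oscillators, can be scanned with a qubit whose coupling is tuned or pulsed [8]. Correlations between successive probes have also been considered [9,10]. In the setting of [3] the coupling is fixed by the geometry and there is no reference field. What is varied is the time at which each electron passes, and a static phase.

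In this paper we find when such data determine the microwave state. Consider $M$ modes with distinct frequencies. For a nonempty set $S$ of modes, let $r(S)$ be the dimension of the span of their frequencies over the rational numbers. We write $r$ for its value on the set of all modes, and define
\begin{equation}\label{nu}
\nu=\max_S\left\lceil\frac{2|S|}{r(S)}\right\rceil .
\end{equation}
We call a state \emph{regular} if $\langle\exp(\alpha\sqrt N)\rangle<\infty$ for some $\alpha>0$, where $N$ is the total photon number. All the states studied in [3] are regular. We say that correlations \emph{determine} a state if no other density matrix, regular or not, produces them. We prove the following.
\begin{enumerate}
\item[(i)] For any finite set of devices, there are two states of bounded photon number with the same correlations up to order $\nu-1$. If $M\ge2$, one can be chosen fully separable and the other genuinely multipartite entangled.
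\item[(ii)] The correlations up to order $\nu$ determine every regular state, if $\min(\nu,\lceil r/2\rceil)$ devices with almost any coupling phases are used. For $r\le2$, any single device is enough.
\item[(iii)] For arbitrary $r$, any single device determines every regular state at an order no larger than $\min\{\nu+\lfloor(r-1)/2\rfloor,\ \nu(1+\ln r)\}$.
\end{enumerate}
Thus $\nu$ is exactly the minimal order, whatever the strength of the coupling. To our knowledge this order was not previously known even for two modes.

Section II relates the correlations to the Weyl function. One-mode and two-mode microwaves are treated in Sections III and IV. Statements (i)--(iii) are proved in Section V, and their scope is discussed in Section VI. Two technical steps are given in the Appendix.

\section{Non-classical microwaves and electron correlations}

\subsection{Correlation functions}

We use the model of [3], with $\hbar=1$. The field Hamiltonian is $H=\sum_j\omega_ja_j^\dagger a_j$, with distinct $\omega_j>0$. A device is specified by known nonzero complex couplings $g_j$; in [3] they all equal a real number $q$. Its phase factor is the displacement operator
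\begin{equation}
\exp[ie\hat\phi(t)]=D(\lambda(t));\qquad \lambda_j(t)=ig_je^{i\omega_jt};\qquad
D(\lambda)=\exp\sum_j(\lambda_ja_j^\dagger-\lambda_j^*a_j).
\end{equation}
The intensity operator is
\begin{equation}
\hat I(t)=1+\tfrac12e^{i\sigma}D(\lambda(t))+\tfrac12e^{-i\sigma}D(-\lambda(t)),
\end{equation}
where $\sigma$ is set by a static flux or by the position on the screen. The correlation of order $n$ is
\begin{equation}
R_n(t_1,\dots,t_n)=\Tr\big[\rho\,\hat I^{(1)}(t_1)\cdots\hat I^{(n)}(t_n)\big].
\end{equation}
The superscript indicates the device used at each time, and a device may be used repeatedly. The correlations up to order $n$ are $R_1,\dots,R_n$ for all times, all $\sigma$ and all choices among the available devices.

The Weyl function $\tilde W(\lambda)=\Tr[\rho D(\lambda)]$ is continuous and specifies $\rho$ uniquely [11]. A product of displacements is a displacement times a phase, and therefore
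\begin{equation}\label{expand}
R_n=\sum_{\epsilon\in\{0,\pm1\}^n}2^{-\sum|\epsilon_l|}\,e^{i\sigma\sum\epsilon_l}\,e^{i\Phi_\epsilon}\,
\tilde W\Big(\sum_l\epsilon_l\lambda^{(l)}(t_l)\Big),
\end{equation}
where the real phases $\Phi_\epsilon$ do not depend on $\rho$. Let $\Sigma_n$ be the set of all arguments of $\tilde W$ that occur in Eq.~(\ref{expand}). Two states whose Weyl functions agree on $\Sigma_n$ have the same correlations up to order $n$. In the other direction, the coefficient of $e^{in\sigma}$ has only one term, and it gives $\tilde W$ at
\begin{equation}\label{Lambda}
\Lambda=\lambda^{(1)}(t_1)+\dots+\lambda^{(n)}(t_n).
\end{equation}

Averaging $R_n$ over a common shift of all the times replaces $\rho$ by
\begin{equation}\label{bar}
\bar\rho=\sum_E\Pi_E\,\rho\,\Pi_E ,
\end{equation}
where $\Pi_E$ projects on the eigenspace of $H$ with energy $E$. The operators $H$ and $N$ commute and are bounded by multiples of each other. Hence $\bar\rho$ is regular if and only if $\rho$ is.

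\subsection{Microwaves in regular states}

The Weyl function of a regular state is real analytic on $\mathbb C^M$ (Appendix, part A). We now show that regularity can be recognized from the second-order correlations of one device.

The average of $R_2(t,t+\tau)$ over $\sigma$ and $t$ is $1+F(\tau)/2$, where
\begin{equation}\label{F}
F(\tau)=\frac12\sum_\pm\Tr\big[\bar\rho\,D(\mp\lambda(0))D(\pm\lambda(\tau))\big].
\end{equation}
For a regular state, $F$ is analytic. To prove the converse, write $\bar\rho$ as a mixture of eigenvectors $\psi$ of $H$, and put $D=D(\pm\lambda(0))$. An eigenvector of energy $E$ contributes $\langle D\psi|e^{i(H-E)\tau}|D\psi\rangle$. Therefore $F(\tau)=\int e^{ix\tau}d\mu(x)$, where $\mu$ is a mixture of the probability distributions $\mu_{\psi,\pm}$ of the energy given to the field. We have
\begin{equation}
D^\dagger HD-H=\pm\sum_j\omega_j\big[\lambda_j(0)a_j^\dagger+\lambda_j^*(0)a_j\big]+\sum_j\omega_j|g_j|^2 .
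\end{equation}
The vectors $\psi$, $a_j\psi$ and $a_j^\dagger\psi$ have different energies and are orthogonal. It follows that
\begin{equation}
\int x^2d\mu_{\psi,\pm}=\|(D^\dagger HD-H)\psi\|^2\ge\sum_j\omega_j^2|g_j|^2\|a_j\psi\|^2\ge\kappa E,
\end{equation}
with $\kappa=\min_j\omega_j|g_j|^2$. The function $y\mapsto\cosh(\alpha\sqrt y)$ is increasing and convex, so Jensen's inequality gives
\begin{equation}\label{cosh}
\Tr\big[\rho\cosh(\alpha\sqrt{\kappa H})\big]\le\int\cosh(\alpha x)\,d\mu(x).
\end{equation}
If the characteristic function of a probability distribution is analytic at the origin, the right-hand side is finite for small $\alpha$ [12]. Hence $\rho$ is regular whenever $F$ is analytic.

Any state that shares its correlations with a regular state is therefore regular too. If their two analytic Weyl functions agree on an open set, the states are equal. This proves the following criterion.

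{\bf Open-set criterion.} \emph{Let $n\ge2$. If, for some choice of devices, the closure of the set of points (\ref{Lambda}) contains a nonempty open subset of $\mathbb C^M$, then the correlations up to order $n$ determine every regular state.}

Some restriction on the state is necessary, because $\Sigma_n$ is bounded. Take a nonzero, real, even, smooth function of compact support that vanishes on a ball containing $\Sigma_n$. It is the Weyl function of a traceless Hermitian operator with a Schwartz kernel. The normalized positive and negative parts of this operator are different states with the same correlations up to order $n$.

\subsection{Back-reaction}

The $R_n$ are complex, and they neglect the effect of each detection on the field. Our results also hold for detection probabilities that include this effect. An electron that crosses a two-port device in a time short compared with the microwave periods acts on the field through
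\begin{equation}
K_\pm=\tfrac12\big[1\pm e^{i\sigma}D(\lambda(t))\big],\qquad K_+^\dagger K_+=\tfrac12\hat I(t),
\end{equation}
where $\pm1$ labels the exit port. These are the measurement operators of Ramsey interferometry [9].

The joint probabilities for $n$ successive electrons are linear combinations of values of $\tilde W$ on $\Sigma_n$. States that agree on $\Sigma_n$ thus remain indistinguishable. Moreover
\begin{equation}
K_+\rho K_+^\dagger-K_-\rho K_-^\dagger=\tfrac12\big(e^{i\sigma}D\rho+e^{-i\sigma}\rho D^\dagger\big).
\end{equation}
In the mean product of $n$ outcomes, the coefficient of $e^{in\sigma}$ is therefore $2^{-n}\tilde W(\Lambda)$ times a known phase. The restriction $t_1<\dots<t_n$ does not change the closure of the points $\Lambda$, because $\lambda(t)$ is quasi-periodic. For $n=2$, the mean product averaged over $\sigma$ and time is $\frac12\int\cos(x\tau)d\mu_+$, where $\mu_+$ is the mixture of the $\mu_{\psi,+}$. This fixes the symmetrization of $\mu_+$, which is all that Eq.~(\ref{cosh}) needs. The open-set criterion therefore holds with ``order $n$'' read as ``$n$ electrons per preparation of the field''.

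\section{One-mode microwaves}

For one mode with coupling $q$,
\begin{equation}\label{disc}
\lambda(t)+\lambda(t+\tau)=2iq\cos(\omega\tau/2)\,e^{i\omega(t+\tau/2)} .
\end{equation}
These points fill a disc of radius $2q$. Hence second-order correlations determine every regular state.

We can also say exactly what is contained in the autocorrelation $\Gamma(\tau)$ of [3], which is the time average of $R_2$ at $\sigma=0$. Let $p_m$ be the photon distribution and $L_m$ the Laguerre polynomials. The Weyl function of $\bar\rho$ is $w(|\lambda|^2)$, where
\begin{equation}\label{w}
w(x)=e^{-x/2}\sum_mp_mL_m(x).
\end{equation}
With $\eta=q^2\sin\omega\tau$ and $c_0=1+2w(q^2)$, Eq.~(\ref{expand}) gives
\begin{equation}
\Gamma(\tau)=c_0+\tfrac12e^{i\eta}\,w\big(4q^2\sin^2\tfrac{\omega\tau}2\big)+\tfrac12e^{-i\eta}\,w\big(4q^2\cos^2\tfrac{\omega\tau}2\big).
\end{equation}
Since $w$ is real, this can be inverted:
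\begin{equation}
w\big(4q^2\sin^2\tfrac{\omega\tau}2\big)=\frac{\Re\Gamma(\tau)-c_0}{\cos\eta}+\frac{\Im\Gamma(\tau)}{\sin\eta}.
\end{equation}
The isolated zeros of the denominators are handled by continuity, and $c_0$ is fixed by $w(0)=1$. Thus $\Gamma$ gives $w$ on $[0,4q^2]$. This in turn gives all correlations of $\bar\rho$ up to second order, and they determine $\bar\rho$.

For a regular state, therefore, {\bf the autocorrelation and the photon distribution determine each other}. The same holds for the spectral density, which is the Fourier transform of $\Gamma$. The differences found in [3] are thus present whenever the photon distributions differ. Since $q$ was arbitrary, we have also shown that $w$ on any interval $[0,x_0]$ with $x_0>0$ determines a regular photon distribution.

\section{Two-mode microwaves}

We consider one device with $g_1=g_2=q$.

\subsection{Irrational frequency ratio}

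The angles $(\omega_1t,\omega_2t)$ are now dense in the two-dimensional torus. By Eq.~(\ref{disc}), the points $\lambda(t_1)+\lambda(t_2)$ are dense in a product of two discs. Second-order correlations therefore determine every regular state. The same argument applies to any number of rationally independent frequencies.

Particular states can be determined at first order. For $|s\rangle=2^{-1/2}(|01\rangle+|10\rangle)$, the average intensity at $\sigma=0$ is [3]
\begin{equation}\label{bell}
\langle I(t)\rangle=1+e^{-q^2}\big\{1-q^2-q^2\cos[(\omega_1-\omega_2)t]\big\}.
\end{equation}
In [3] this was distinguished from the constant intensity of one separable state. An oscillation does not by itself prove entanglement, since two coherent states also beat. We show that, {\bf for $0<q\le1/2$, no density matrix other than $|s\rangle\langle s|$ gives Eq.~(\ref{bell})}.

Suppose that $\rho$ gives Eq.~(\ref{bell}). By density and continuity, we may replace $(\omega_1t,\omega_2t)$ by $(\beta+\delta,\beta-\delta)$ with arbitrary $\beta,\delta$. In terms of the modes $a_\pm=(a_1\pm a_2)/\sqrt2$, we obtain
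\begin{equation}\label{pm}
\Re\,\Tr\big[\rho\,D_+(i\sqrt2\,qe^{i\beta}\cos\delta)\,D_-(-\sqrt2\,qe^{i\beta}\sin\delta)\big]=e^{-q^2}(1-2q^2\cos^2\delta).
\end{equation}
Setting $\delta=\pi/2$ and averaging over $\beta$ gives $\sum_mp_m^-L_m(2q^2)=1$, where $p_m^-$ is the photon distribution of $a_-$.

For $m\ge1$ we use Sonin's argument [13]. The Laguerre equation implies
\begin{equation}
\frac d{dx}\Big[L_m(x)^2+\frac xmL_m'(x)^2\Big]=\frac{2x-1}m\,L_m'(x)^2 .
\end{equation}
The bracket equals $1$ at $x=0$ and decreases strictly on $[0,1/2]$. Hence $L_m(2q^2)<1$ for all $m\ge1$. This forces $p_0^-=1$, so that $\rho=\rho_+\otimes|0\rangle\langle0|$.

Averaging Eq.~(\ref{pm}) over $\beta$ for general $\delta$ now shows that the function (\ref{w}) of $\rho_+$ is $e^{-x/2}(1-x)$ on $[0,2q^2]$. By Section III, $\rho_+$ contains exactly one photon. Therefore $\rho=|s\rangle\langle s|$.

\subsection{Rational frequency ratio}

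Let $\omega_1/\omega_2=P/Q$ with coprime $P,Q$. Second-order correlations can now miss entanglement completely. Consider
\begin{equation}\label{v}
|v\rangle=2^{-1/2}\big(|2Q,0\rangle+i|0,2P\rangle\big)
\end{equation}
and the equal mixture of $|2Q,0\rangle$ and $|0,2P\rangle$. The difference of their Weyl functions is
\begin{equation}\label{diff}
-\frac{e^{-(|\lambda_1|^2+|\lambda_2|^2)/2}}{\sqrt{(2Q)!\,(2P)!}}\;\Im\big[\lambda_1^{2Q}(\lambda_2^*)^{2P}\big].
\end{equation}
At every point of $\Sigma_2$, each $\lambda_j^2$ is a real multiple of $e^{2i\omega_j\bar t}$, where $\bar t$ is $t_1$, $t_2$ or $(t_1+t_2)/2$, and is the same for both modes. Since $Q\omega_1=P\omega_2$, the expression (\ref{diff}) vanishes there. The entangled state and the separable mixture have identical $R_1$ and $R_2$, for all times and all $\sigma$. For the ratio $6/5$ used in [3], the state is $2^{-1/2}(|10,0\rangle+i|0,12\rangle)$.

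Section V\,A shows that third-order correlations also fail, for another pair of states. Fourth-order correlations succeed. Up to nonzero row factors, the Jacobian of $(\Lambda_1,\Lambda_1^*,\Lambda_2,\Lambda_2^*)$ with respect to $t_1,\dots,t_4$ has entries $e^{\pm i\omega_jt_l}$. At $t_l=l\tau$, with small $\tau>0$, this is a nonsingular Vandermonde matrix. The open-set criterion applies, and {\bf the minimal order is four for every rational ratio}.

\subsection{Time-averaged correlations}

For an irrational ratio the spectrum of $H$ is non-degenerate. The state $\bar\rho$ of Eq.~(\ref{bar}) is then diagonal in the number basis, and hence separable. Time-averaged correlations of any order are therefore unable to reveal entanglement. The equality of the entangled and separable autocorrelations in [3] is an instance of this.

For a rational ratio, the time-averaged correlations up to order four determine $\bar\rho$ for every regular state, and $\bar\rho$ can be entangled. In particular they identify the state (\ref{v}), which is an eigenstate of $H$.

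\section{Multimode microwaves}

\subsection{Correlations of order lower than $\nu$}

Let $n<\nu$, and choose $S$ with $n\,r(S)<2|S|$. The frequencies in $S$ are integer combinations of $r(S)$ basic frequencies. Fix the devices and the signs $\epsilon_l$ in Eq.~(\ref{expand}). The components with $j\in S$ of the argument of $\tilde W$, together with their conjugates, are then $2|S|$ Laurent polynomials in $n\,r(S)$ variables. They must satisfy a nonzero polynomial relation. There are finitely many choices of devices and signs. The product of the corresponding relations is a nonzero polynomial $G(\lambda,\lambda^*)$ that vanishes on $\Sigma_n$. Let $\gamma$ be its degree.

For one mode, the Weyl function of $|m\rangle\langle m'|$ is [11]
\begin{equation}
\langle m'|D(\lambda)|m\rangle=e^{-|\lambda|^2/2}\sum_{k=0}^{\min(m,m')}\frac{\sqrt{m!\,m'!}\;(-\lambda^*)^{m-k}\lambda^{m'-k}}{k!\,(m-k)!\,(m'-k)!}.
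\end{equation}
These relations are triangular. Hence $(\lambda^*)^m\lambda^{m'}e^{-|\lambda|^2/2}$ is the Weyl function of a combination of the operators $|m-k\rangle\langle m'-k|$. Applying this to each mode, we obtain an operator $X\ne0$ with
\begin{equation}
\Tr[XD(\lambda)]=G(\lambda,\lambda^*)\prod_{j=1}^M\lambda_j^{2\gamma+1}e^{-|\lambda_j|^2/2};\qquad X=\Pi_<X\Pi_> .
\end{equation}
Here $\Pi_<$ projects on the states with at most $\gamma$ photons in every mode, and $\Pi_>$ on those with between $\gamma+1$ and $3\gamma+1$ photons in every mode. With $Z=\Tr(\Pi_<+\Pi_>)$, define the density matrices
\begin{equation}
\rho_{sep}=\frac{\Pi_<+\Pi_>}Z;\qquad \rho_{ent}=\rho_{sep}+\frac{X+X^\dagger}{Z\|X\|}.
\end{equation}
Since $\Sigma_n=-\Sigma_n$, the Weyl functions of both $X$ and $X^\dagger$ vanish on $\Sigma_n$. The two states therefore have the same correlations up to order $n$.

The state $\rho_{sep}$ is a mixture of products of number states. Let $M\ge2$, and consider a vector in the range of $\Pi_<+\Pi_>$ that factorizes across some division of the modes into two groups. It lies in the range of one of the two projectors. Otherwise it would have a component with low photon numbers in one group and high photon numbers in the other. Any mixture $\rho$ of such vectors has $\Pi_<\rho\,\Pi_>=0$, even if different divisions are used for different vectors. Since $\Pi_<\rho_{ent}\Pi_>\ne0$, the state $\rho_{ent}$ is genuinely multipartite entangled. This proves (i).

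In finite dimensions it is known that deciding entanglement for all states requires complete tomography [14]. The above construction gives such a pair of states for our measurements.

\subsection{Correlations of order $\nu$}

Write $\omega_j=b_j\cdot\Omega$, where $b_j\in\mathbb Z^r$ and the components of $\Omega$ are rationally independent. The set $B=\{\pm b_1,\dots,\pm b_M\}$ consists of $2M$ distinct nonzero vectors. If $\rk C$ denotes the dimension of the span of $C$, then Eq.~(\ref{nu}) implies
\begin{equation}\label{count}
|C|\le\nu\,\rk C\qquad\mbox{for all }C\subseteq B .
\end{equation}

By Kronecker's theorem, the angles $\theta_l=\Omega t_l$ are dense in the $r$-dimensional torus, and we may treat them as free variables. Up to signs of rows, the Jacobian $J$ of $(\Lambda,\Lambda^*)$ with respect to $\theta_1,\dots,\theta_n$ has the rows
\begin{equation}\label{J}
J_b=\big(g^{(1)}(b)\,e^{ib\cdot\theta_1}\,b,\ \dots,\ g^{(n)}(b)\,e^{ib\cdot\theta_n}\,b\big),\qquad b\in B,
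\end{equation}
where $g(b_j)=g_j$ and $g(-b_j)=g_j^*$. If $J$ has rank $2M$ at one point, the open-set criterion applies.

Equation (\ref{count}) only says that there are enough parameters. For sums of points on a variety, such a count does not in general give the true rank [15], so a further argument is needed.

We begin with one device, whose couplings are then row factors and can be dropped. For nonempty $C\subseteq B$, let $u_n(C)$ be the maximal rank of the rows $J_b$, $b\in C$, when $n$ times are used. Let $d_n=u_n(C)-u_{n-1}(C)$, with $u_0=0$. In part B of the Appendix we prove that
\begin{equation}\label{incr}
\rk C=d_1\ge d_2\ge\dots;\qquad\sum_ld_l=|C| .
\end{equation}
We also prove that there is an index $p$ with $d_p>0$, from which the sequence decreases strictly until it reaches zero, and such that
\begin{equation}\label{tail}
\sum_{l>p}d_l\le(\nu-p)\,d_p .
\end{equation}
In particular $p\le\nu$.

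Now put $A=\min\{\nu-1,\lfloor(r-1)/2\rfloor\}$ and $k=\nu-A$. We use a main device $k$ times and $A$ auxiliary devices once each. We claim that
\begin{equation}\label{ed}
|C|-u_k(C)=\sum_{l>k}d_l\le A\,\rk C\qquad\mbox{for all }C\subseteq B .
\end{equation}
If $A=\nu-1$, this is Eq.~(\ref{count}). Otherwise $A\ge(r-2)/2$, and there are two cases. If $p\ge k$, Eqs.~(\ref{incr}) and (\ref{tail}) bound the sum by $(p-k)\rk C+(\nu-p)d_p\le A\,\rk C$. If $p<k$, the nonzero terms of the sum are distinct integers not exceeding $d_p-2$. The sum is then at most $(d_p-1)(d_p-2)/2\le A\,\rk C$.

We next apply the matroid partition theorem [16] in the following form. Let several matrices have their rows labelled by the same finite set $B$. Suppose that, for each $C\subseteq B$, the ranks of their rows in $C$ add up to at least $|C|$. Then $B$ can be partitioned into one subset per matrix, so that each subset labels independent rows of its matrix.

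Fix angles for the main device at which all the ranks $u_k(C)$ are attained; almost all angles have this property. Set the remaining angles to zero. By Eq.~(\ref{ed}) there is a partition $B=B_0\cup B_1\cup\dots\cup B_A$, where $B_0$ labels independent rows in the block of $J$ of the main device, and $B_l$ does so in the block of the $l$th auxiliary device. From each block choose $|B_l|$ columns whose minor on the rows $B_l$ is nonzero. Let $\Delta$ be the determinant of all $2M$ chosen columns.

The Laplace expansion of $\Delta$ is a sum over partitions $(B_0',\dots,B_A')$ of signed products of minors. Let $\chi_{lj}$ be the phase of the coupling of the $l$th auxiliary device to mode $j$. Each term depends on these phases through the factor
\begin{equation}\label{phase}
\prod_{l=1}^A\exp\Big(i\sum_{j:\,b_j\in B_l'}\chi_{lj}-i\sum_{j:\,-b_j\in B_l'}\chi_{lj}\Big).
\end{equation}
In a nonzero term, no $B_l'$ with $l\ge1$ contains both $b_j$ and $-b_j$, because these rows of its block are proportional. The factor (\ref{phase}) therefore identifies $B_1',\dots,B_A'$, and hence the whole partition. Different terms cannot cancel, and at least one is nonzero. Thus $\Delta$ is a nonzero trigonometric polynomial in the $\chi_{lj}$, and $J$ has rank $2M$ for almost all phases.

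The number of devices is $A+1=\min(\nu,\lceil r/2\rceil)$. For $r\le2$ there is no auxiliary device and no condition on the phases. This proves (ii).

The phases can be produced by placing identical devices at positions $x_l$ along a waveguide, so that $\chi_{lj}=\arg g_j-\kappa_jx_l$. If the wavenumbers $\kappa_j$ are rationally independent, the factors (\ref{phase}) remain distinct exponentials in the $x_l$. Almost all positions are then suitable.

\subsection{A single device}

Take $C=B$. By Eq.~(\ref{incr}), one device gives rank $2M$ at the order $n_1$ equal to the number of nonzero $d_l$. Write $n_1=p+h$. The last $h$ nonzero increments are distinct and smaller than $d_p$. Hence $h\le d_p-1$, and their sum is at least $h(h+1)/2$. Equation (\ref{tail}) gives
\begin{equation}
n_1\le\nu+h-\frac{h(h+1)}{2d_p}\le\nu+\frac{d_p-1}2\le\nu+\frac{r-1}2 .
\end{equation}
The middle inequality holds because the expression increases with $h$ up to $h=d_p-1$. This is the first bound in (iii).

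For the second bound we use leading terms, in the spirit of tropical rank estimates [17]. Fix $n$ angles that give rank $u_n(B)$, and let $m=2M-u_n(B)$. The relations $\sum_bc_bJ_b=0$ define an $m$-dimensional space of trigonometric polynomials $f(\theta)=\sum_bc_be^{ib\cdot\theta}$. Adding a further angle $\theta$ increases the rank by the dimension of the span of their gradients at $\theta$.

Order the exponents $b$ by the value of $b\cdot\Omega$. Gaussian elimination gives a basis of this space with $m$ distinct leading exponents. By Eq.~(\ref{count}), at least $\lceil m/\nu\rceil$ of these exponents are linearly independent. The gradients of the corresponding polynomials have a maximal minor with nonzero leading coefficient. Therefore $d_{n+1}\ge\lceil m/\nu\rceil$.

Each step thus lowers $m$ through at least $\lceil m/\nu\rceil$ consecutive values $m'\le m$, and the sum of $1/\lceil m'/\nu\rceil$ over these values is at least $1$. Since $2M\le\nu r$,
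\begin{equation}
n_1\le\sum_{m=1}^{2M}\frac1{\lceil m/\nu\rceil}\le\nu\sum_{j=1}^r\frac1j\le\nu(1+\ln r).
\end{equation}
This completes the proof of (iii).

\subsection{Results for particular spectra}

In each of the following cases any single device attains the minimal order, and no additional devices can lower it.
\begin{center}
\begin{tabular}{lc}
\hline
Frequencies & Minimal order\\
\hline
$M$ rationally independent frequencies & $2$\\
$\omega_1,\ \omega_2,\ \omega_1+\omega_2$, with irrational $\omega_1/\omega_2$ & $3$\\
$\omega_0+j\omega$ for $j=1,\dots,M$, with $M\ge2$ and irrational $\omega_0/\omega$ & $M$\\
$M$ commensurate frequencies & $2M$\\
$\omega,\ 2\omega,\ 3\omega,\ \sqrt2\,\omega$ & $6$\\
\hline
\end{tabular}
\end{center}
The last line shows why all subsets enter Eq.~(\ref{nu}). A count over all four modes gives $4$, but the three commensurate modes require $6$.

\section{Discussion}

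The examples of [3] showed that interfering electrons are sensitive to the quantum state of microwaves. We have found the exact order at which their correlations determine that state, for any finite number of modes. Below this order some entangled states cannot be told apart from separable ones. The conclusions also hold for electron counts that include the back-reaction.

The distinction between rational and irrational frequency ratios has two consequences for two modes. A rational ratio raises the required order from two to four. It is also the only case in which entanglement can survive time averaging. The two cases merge when the observation time is finite. For a small detuning $Q\omega_1-P\omega_2$, the signal (\ref{diff}) is proportional to $\sin[2(Q\omega_1-P\omega_2)\bar t]$, and it takes a time of the order of the inverse detuning to develop.

Our results concern exact correlations of undamped modes. If the photon number has a known bound, the problem is linear and finite-dimensional, so finitely many settings suffice. We have not estimated the number of repetitions needed for a given accuracy. We also leave open whether a single device always attains the order $\nu$ when $r\ge3$; statement (iii) bounds the possible excess.

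\section{Appendix}

\subsection{Analyticity of the Weyl function}

Write $D(\zeta)=e^{iY}$ and $|\zeta|_1=\sum_j|\zeta_j|$. The operator $Y^k$ is a sum of products $O$ of $k$ creation and annihilation operators. The moduli of their coefficients add up to $(2|\zeta|_1)^k$, and each product satisfies $O^\dagger O\le(N+k)^k$. For a regular state,
\begin{equation}
\langle(N+k)^k\rangle\le2^k\big[(2k)!\,\alpha^{-2k}\langle e^{\alpha\sqrt N}\rangle+k^k\big]\le(c^kk!)^2\qquad(k\ge1)
\end{equation}
for some constant $c$. The Cauchy-Schwarz inequality gives $|\Tr[\rho D(\lambda)O]|\le c^kk!$. The Taylor series of $\Tr[\rho D(\lambda)D(\zeta)]$ in $\zeta,\zeta^*$ therefore converges absolutely for $2c|\zeta|_1<1$. By the spectral theorem, its remainder after order $k-1$ is at most $\langle Y^{2k}\rangle^{1/2}/k!\le(2c|\zeta|_1)^k$, which tends to zero. This function differs from $\tilde W(\lambda+\zeta)$ by an analytic phase. Hence $\tilde W$ is real analytic at every $\lambda$.

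\subsection{Growth of the rank}

We prove Eqs.~(\ref{incr}) and (\ref{tail}). The exchange argument below is due to {\AA}dlandsvik, and was combined with irreducible group actions by Blomenhofer and Casarotti [18]. Here the group is a torus and its action is reducible. Its invariant subspaces are coordinate subspaces, which is how subsets of modes arise.

Fix $C\subseteq B$. In $\mathbb C^C$, let $T$ be the space of vectors $(b\cdot y)_{b\in C}$ with $y\in\mathbb C^r$, so that $\dim T=\rk C$. Let $V(\theta)$ be the diagonal matrix with entries $e^{ib\cdot\theta}$. For $\Theta=(\theta_1,\dots,\theta_k)$, the columns of $J$ restricted to $C$ span
\begin{equation}
U(\Theta)=V(\theta_1)T+\dots+V(\theta_k)T .
\end{equation}
The minors are trigonometric polynomials, so $\dim U(\Theta)=u_k(C)$ for almost all $\Theta$. A common translation of the angles preserves dimensions, and an additional angle may therefore be placed at zero. For almost all $\Theta$,
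\begin{equation}\label{inter}
d_{k+1}=\dim T-\dim[T\cap U(\Theta)].
\end{equation}
This shows that $d_1=\rk C$ and that the $d_l$ are non-increasing.

Suppose that $d_{k+1}=d_{k+2}$ for some $k\ge0$. For almost all choices of $k+1$ angles, Eq.~(\ref{inter}) shows that $T\cap U$ is unchanged when any one angle is removed. By adding and removing angles one at a time, we get $T\cap U(\Theta)=T\cap U(\Theta')$ for almost all pairs of $k$-tuples. There is thus a fixed subspace $\mathcal K$ with $T\cap U(\Theta)=\mathcal K$ for almost all $\Theta$.

Translate all the angles by $-\theta$ and use Fubini's theorem. For almost all $\Theta$, we find $V(\theta)\mathcal K\subseteq U(\Theta)$ for almost all $\theta$. Let $C_0$ be the set of coordinates that do not vanish identically on $\mathcal K$. For $z\in\mathcal K$, integration of $e^{-ib\cdot\theta}V(\theta)z$ over the torus isolates the coordinate $b$, because the vectors in $C$ are distinct. Hence
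\begin{equation}
\mathbb C^{C_0}\subseteq U(\Theta);\qquad\mathcal K=T\cap\mathbb C^{C_0}.
\end{equation}
Put $C'=C\setminus C_0$ and project out the coordinates in $C_0$. The kernel of this projection on $T$ is $\mathcal K$. We obtain
\begin{equation}\label{quot}
\rk C'=d_{k+1};\qquad u_l(C)=|C_0|+u_l(C')\quad(l\ge k).
\end{equation}

For large $k$ we have $d_{k+1}=d_{k+2}=0$. Then $\rk C'=0$, so $C'$ is empty and $u_k(C)=|C|$. This completes the proof of Eq.~(\ref{incr}).

Let $p$ be the largest index with $d_{p-1}=d_p>0$, and apply Eq.~(\ref{quot}) with $k=p-2$. If there is no such index, take $p=1$ and $C'=C$. In either case the sequence decreases strictly from index $p$ until it reaches zero. The increments for $C'$ start at $\rk C'=d_p$, are non-increasing, and equal $d_l$ for $l\ge p$. The first $p$ of them are therefore all equal to $d_p$. Equation (\ref{incr}) for $C'$, together with Eq.~(\ref{count}), gives
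\begin{equation}
p\,d_p+\sum_{l>p}d_l=|C'|\le\nu\,d_p ,
\end{equation}
which is Eq.~(\ref{tail}).

\section{References}
\begin{enumerate}

\item Y. Aharonov and D. Bohm, Phys. Rev. {\bf 115}, 485 (1959).

\item A. Vourdas, Phys. Rev. B {\bf 54}, 13175 (1996).\\
A. Vourdas and B.C. Sanders, Europhys. Lett. {\bf 43}, 659 (1998).

\item C.C. Chong, D.I. Tsomokos, and A. Vourdas, Phys. Rev. A {\bf 66}, 033813 (2002); arXiv:cond-mat/0311608.

\item D.I. Tsomokos, C.C. Chong, and A. Vourdas, arXiv:quant-ph/0404099; arXiv:quant-ph/0502113.

\item J.-R. Souquet, M.J. Woolley, J. Gabelli, P. Simon, and A.A. Clerk, Nat. Commun. {\bf 5}, 5562 (2014).

\item H. Souquet-Basi\`ege \emph{et al.}, arXiv:2405.05796.\\
H. Bartolomei \emph{et al.}, arXiv:2408.12903.

\item A. Gorlach \emph{et al.}, arXiv:2012.12069.\\
R. Dahan \emph{et al.}, Science {\bf 373}, eabj7128 (2021).

\item T. Tufarelli, A. Ferraro, M.S. Kim, and S. Bose, arXiv:1109.2022.\\
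Y. Liu, J. Tian, R. Betzholz, and J. Cai, arXiv:1901.11232.\\
C. Fl\"uhmann and J.P. Home, arXiv:1907.06478.

\item A. Asadian, \v{C}. Brukner, and P. Rabl, Phys. Rev. Lett. {\bf 112}, 190402 (2014).

\item E. Hubenschmid and G. Burkard, arXiv:2506.10483.

\item K.E. Cahill and R.J. Glauber, Phys. Rev. {\bf 177}, 1857 (1969).

\item E. Lukacs, \emph{Characteristic Functions}, 2nd ed. (Griffin, London, 1970), Chap. 7.

\item G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Chap. VII.

\item C. Carmeli, T. Heinosaari, A. Karlsson, J. Schultz, and A. Toigo, Phys. Rev. Lett. {\bf 116}, 230403 (2016).\\
D. Lu \emph{et al.}, Phys. Rev. Lett. {\bf 116}, 230501 (2016).

\item J. Cruickshank, F. Mohammadi, A. Nixon, and S. Tanigawa, arXiv:2305.18990.\\
F. Mohammadi, J. Sidman, and L. Theran, arXiv:2511.03389.

\item J. Edmonds and D.R. Fulkerson, J. Res. Natl. Bur. Stand. B {\bf 69}, 147 (1965).

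\item J. Draisma, J. Pure Appl. Algebra {\bf 212}, 349 (2008).

\item B. {\AA}dlandsvik, J. Reine Angew. Math. {\bf 392}, 16 (1988).\\
A. Taveira Blomenhofer and A. Casarotti, arXiv:2312.12335.

\end{enumerate}

\end{document}
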